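\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dof}{\bf\boldmath}
\newcommand\oo{\infty}
\newcommand\sm{\setminus}
\newcommand\eps{\epsilon}
\newcommand\rad{\operatorname{rad}}
\newcommand\one{\mathbf 1}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\pg{p_{\mathrm g}}
\newcommand\pa{p_{\mathrm a}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Star-Shaped Spheres of Plaquettes up to the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plaquette percolation in $d$ dimensions has a critical point $\pg$ for the
existence of a star-shaped sphere of unoccupied plaquettes around the origin.
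We prove that the radius of the smallest such sphere has an exponential tail
for every $p<\pg$, and that $\pg\sim 1/(ed^2)$ as $d\to\oo$. This extends a
theorem of Grimmett and Holroyd to the whole subcritical phase. The proof also
answers their question about the critical points of admissible paths in the
whole space and in a half-space.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Plaquette percolation is a model of random surfaces in $\R^d$, $d\ge2$.
Points of $\Z^d$ are {\dof sites}, and the unit segments joining them are
{\dof bonds}. Each bond passes through one {\dof plaquette}, namely the common
face of the closed unit cubes centred at its ends. Under the measure $\P_p$,
bonds are {\dof occupied} independently with probability $p$, and each
plaquette has the state of its bond. The union of a set $S$ of plaquettes is
denoted $[S]$.

By a {\dof sphere} we mean a simplicial complex in $\R^d$ homeomorphic to the
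$(d-1)$-sphere. Its {\dof inside} is the bounded component of its complement.
A sphere is {\dof star-shaped} if its inside contains the segment from $0$ to
$x$ whenever it contains $x$. We write $|x|$ for the $\ell^1$-norm,
$\rad A:=\sup\{|x|:x\in A\}$, $B(y,r):=\{x\in\Z^d:|x-y|\le r\}$, and
$B(r):=B(0,r)$.

Grimmett and Holroyd \cite[Thm 1]{GH} proved that the origin is almost surely
enclosed by a sphere of unoccupied plaquettes, whose radius has an exponential
tail, provided that $p<\mu_d^{-2}$. Here $\mu_d$ is the connective constant of
$\Z^d$. Their sphere is star-shaped, and is built from the following paths.
A self-avoiding path is {\dof good} if each of its steps that increases the
norm uses an occupied bond. Let
$$
\pg=\pg(d):=\sup\bigl\{p:\P_p(\text{there is an infinite good path from }0)=0\bigr\}.
$$

\begin{thm}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Let $p<\pg$. Almost surely, for each integer $n\ge0$ there is a
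finite set $S_n$ of unoccupied plaquettes such that $[S_n]$ is a star-shaped
sphere with $B(n)$ in its inside. These sets can be chosen to satisfy
$$
\P_p\bigl(\rad[S_n]\ge n+r\bigr)\le C(n+1)^{d-1}\alpha^r,\qquad r>0,
$$
where $C<\oo$ and $\alpha<1$ depend only on $p$ and $d$.
\item[(b)] Let $p>\pg$. With positive probability there is no star-shaped
sphere of unoccupied plaquettes.
\end{enumerate}
\end{thm}

The substance of the theorem is the exponential bound. Its case $n=0$ is the
conclusion of \cite[Thm 1]{GH}, except that $\alpha$ is not explicit. By part
(b), no larger open interval of values of $p$ is possible for star-shaped
spheres. Our second result locates the end of this interval.

\begin{thm}\label{value}
We have
$$
\lim_{d\to\oo}d^2\pg(d)=\frac1e.
$$
Furthermore, $\pg(d)\ge(d-2)^{d-1}/(d-1)^{d+1}$ for all $d\ge3$, and
$\pg(3)\ge\frac1{15}$.
\end{thm}

For comparison, $\mu_d^{-2}\sim1/(4d^2)$ by \cite{Kes}, and the numerical
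range given in \cite{GH} for $d=3$ is $p<0.04453\cdots$.

Section \ref{sec:rem} describes related work and the plan of the proof.
Theorem \ref{main} is proved in Section \ref{sec:pfs}. In Section
\ref{sec:crit} we answer Open Question 1 of \cite{GH} affirmatively (Theorem
\ref{adm}), and we prove Theorem \ref{value}.

\section{Remarks}\label{sec:rem}

\subsection{Other spheres}
Couronn\'e \cite{Cou} considered spheres that are required only to avoid the
occupied bonds. He obtained such spheres, with exponential tails, for
$p<1/[8(d-1)]$, and for $d=3$ he proved the lower bound $0.06576$ for the
$1$-entanglement critical point. His spheres need not be unions of plaquettes,
so his results do not imply ours. When $d=3$, both his ranges lie below
$\frac1{15}$.

We do not determine the critical point for spheres of plaquettes of arbitrary
shape, which may exceed $\pg$, and we say nothing about such spheres when
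$p\ge\pg$. Open Question 2 of \cite{GH} is answered only asymptotically; see
Section \ref{sec:crit}.

\subsection{Exponential decay}
Paths that move freely in one direction occur in several translation-invariant
models. For Lipschitz percolation, exponential decay up to the critical point
was proved in \cite{GH2} by Menshikov's method. For the orthant model (see
\cite{HS}), Beekenkamp \cite{Bee} proved exponential decay in the phase in
which the cluster lies in a cone.

Good paths present two further difficulties. First, finiteness of the cluster
of the origin does not directly control the height gained by a path that
starts far away, since such a path may descend a long way before it climbs.
Secondly, the model is not translation-invariant: it looks different near each
intersection of coordinate hyperplanes.

\subsection{The proof}
We treat these intersections by induction on their codimension. The main step,
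Lemma \ref{seeds}, shows that a site is unlikely to reach many sites at its own
height or above, since otherwise a slight increase of $p$ would create an
infinite good path. We deduce that long climbs are rare (Lemma \ref{climb}),
then that a half-space susceptibility is finite (Lemma \ref{chi}), and finally
that an exponentially weighted finite-size criterion holds.

Several tools are adapted from elsewhere. Lemma \ref{dct} uses the argument of
Duminil-Copin and Tassion \cite{DT}, with a ghost field as in \cite{AB}. Lemma
\ref{boost} rests on Talagrand's inequality \cite{Tal}. Averaging over
translations to reduce influences appears in \cite{BKS}, and the combination of
that inequality with a ghost field in \cite{EH}. Lemma \ref{sprinkle} is a form
of the sprinkling of Grimmett and Marstrand \cite{GM}, which was combined with
sharp thresholds in \cite{DKT}. The comparison of upward and downward
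exponential rates at the end of the proof is in the spirit of \cite{Hut}.

\section{Proofs}\label{sec:pfs}

Let $0\le k\le d$, and define the {\dof height} of a site by
$$
h(x)=h_k(x):=|x_1|+\dots+|x_k|+x_{k+1}+\dots+x_d.
$$
Each bond gives two directed edges, one of which raises the height by $1$ (an
{\dof up-edge}) while the other lowers it by $1$. An up-edge is {\dof open} if
its bond is occupied, and all other edges are always open. Thus the open paths
for $k=d$ are the good paths. We say that $y$ is {\dof below} $x$ if it can be
reached from $x$ without using up-edges.

We write $x\to y$ in $D$ if there is an open path from $x$ to $y$ with all its
sites in $D$, and $\tau_p^D(x,y)$ for the probability of this event. The
superscript is omitted when $D=\Z^d$. Let $\cC_D(A)$ be the set of sites reached
in $D$ from $A\cap D$. For $a,b>0$ let
$$
\Phi_{a,b}(x,y):=\exp\bigl\{a(h(y)-h(x))+b|y-x|\bigr\}.
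$$
We consider two properties of the parameter $p$.
\begin{enumerate}
\item[(E$_k$)] There exist $a,b,C\in(0,\oo)$ such that
$\tau_p(x,y)\le C/\Phi_{a,b}(x,y)$ for all $x,y$.
\item[(U$_k$)] With positive probability there is an infinite open path from
$0$ along which each of $x_{k+1},\dots,x_d$ is non-negative and tends to $\oo$.
\end{enumerate}

\begin{prop}\label{dich}
Let $0\le k\le d$ and $0<q<1$. Suppose that {\rm(U$_k$)} fails at $q$ and, if
$k\ge1$, that {\rm(E$_{k-1}$)} holds at $q$. Then {\rm(E$_k$)} holds at every
$p<q$.
\end{prop}

We first deduce Theorem \ref{main}. The rest of the section is the proof of the
proposition.

\begin{proof}[Proof of Theorem \ref{main}]
(a) A path as in (U$_k$) is good, so every (U$_k$) fails below $\pg$. By
Proposition \ref{dich} and induction on $k$, (E$_d$) holds for all $p<\pg$. Let
$K_n$ be the set of sites reached by good paths from $B(n)$. Summing (E$_d$)
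over $|x|=n$ and $|y|\ge n+r$ gives
$$
\P_p(\rad K_n\ge n+r)\le C(n+1)^{d-1}e^{-ar},\qquad r>0.
$$
Let $S_n$ comprise the plaquettes of the bonds with exactly one end in $K_n$.
Since $K_n$ contains all sites below any of its members, these bonds are
unoccupied. By \cite[Prop.\ 3]{GH} and its proof, for any finite non-empty set
with this closure property, the boundary of the union of the corresponding unit
cubes is a star-shaped sphere whose inside is the interior of that union.
Finally, $\rad[S_n]\le\rad K_n+d/2$.

(b) Let $I$ be the inside of a star-shaped sphere of unoccupied plaquettes, and
let $x\in I$ be a site with, say, $x_1>0$. The open unit cube centred at $x$
lies in $I$. A slight contraction towards $0$ moves some of its points into the
open cube centred at $x-e_1$, where $e_i$ is the $i$th unit vector. Hence $I$
contains every site below $x$. No occupied bond leaves $I$, so all good paths
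from $0$ stay in this bounded set. This is impossible if there is an infinite
good path from $0$.
\end{proof}

\subsection{General tools}
Constants $c,C\in(0,\oo)$ may change from line to line, and all percolation
parameters lie in $(0,1)$. We use the Harris and BK inequalities and Russo's
formula, as in \cite[Chap.\ 2]{G}. By \cite[Thm 2.38]{G},
\begin{equation}\label{amp}
\P_p(X)\le\P_{p'}(X)^{\log p/\log p'},\qquad p<p',
\end{equation}
for increasing events $X$ that depend on finitely many bonds, and hence for
countable unions of them.

We also use the following form of the Simon--Lieb iteration. Let
$V\subseteq\Z^d$, let $\psi:V^2\to[0,1]$ have finite support, and suppose that
$\nu:V^2\to[0,\oo)$ satisfies
\begin{equation}\label{SL}
\begin{gathered}
\psi(x,y)\le\sum_z\nu(x,z)\psi(z,y)\quad\text{whenever }|y-x|>\ell,\\
\sum_z\nu(x,z)\Phi_{a,b}(x,z)\le\tfrac12\quad\text{for all }x.
\end{gathered}
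\end{equation}
Then $\psi\,\Phi_{a,b}\le e^{(a+b)\ell}$. Indeed,
$\Phi_{a,b}(x,y)\le\Phi_{a,b}(x,z)\Phi_{a,b}(z,y)$, so a positive maximum of
$\psi\,\Phi_{a,b}$ cannot be attained with $|y-x|>\ell$. We apply this to
connection probabilities in a finite box, and let the box grow.

\begin{lemma}\label{dct}
Let $p<p'$ and $\delta:=(p'-p)/8$, and let $D$ be finite.
\begin{enumerate}
\item[(a)] Let $n\ge1$ be an integer. If each $y\in D$ has $\P_{p'}$-probability
at most $\delta$ of reaching height $h(y)+n$ in $D$, then
$$
\tau_p^D(y,x)\le2^{-\lfloor(h(x)-h(y))/n\rfloor},\qquad x,y\in D.
$$
\item[(b)] Let $T\subseteq\Z^d$, $M\ge1$, and $N_y:=\#(\cC_D(y)\cap T)$. If
$\P_{p'}(N_y\ge M)\le\delta$ for all $y\in D$, then
$$
\E_pN_y\le(4M/\delta)\,\P_{p'}(N_y\ge1),\qquad y\in D.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
All connections are in $D$. Fix $y$. Let $\cG\subseteq D$ be a random set
independent of the bonds, let $m_y(r):=\P_r(y\to\cG)$, and assume that
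$m_y(p')\le2\delta$. Choose $r\in[p,p']$ with $m_y'(r)\le m_y(p')/(8\delta)$.

Let $S$ be the set of sites of $D$ that do not reach $\cG$. The event
$\{S=S_0\}$ is independent of the edges inside $S_0$. An edge $(u,z)$ is closed
and pivotal for $\{y\to\cG\}$ if and only if $y\to u$ in $S$ and
$z\in D\sm S$. By Russo's formula, the measure
$$
\nu(z):=\sum_{S_0:\,y\in S_0,\,z\notin S_0}\P_r(S=S_0)
\sum_{u\in S_0:\,|u-z|=1}\tau_r^{S_0}(y,u),\qquad z\in D,
$$
has mass at most $m_y(p')/(8\delta)\le\frac14$. For $S_0\ni y$, split a path
from $y$ to $x$ at its first exit from $S_0$, if any, and apply the BK
inequality. Multiplying by $\P_r(S=S_0)$ and summing, we obtain
\begin{equation}\label{dt}
\tfrac12\tau_p^D(y,x)\le\P_r(y\to x,\ y\not\to\cG)+\sum_z\nu(z)\tau_p^D(z,x),
\end{equation}
since $\P_r(y\in S)\ge\frac12$.

For (a), take $\cG=\{x\in D:h(x)\ge h(y)+n\}$. If $x\in\cG$, the first term on
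the right of \eqref{dt} vanishes. Since $\nu$ is supported on heights at most
$h(y)+n$, the claim follows by induction.

For (b), put each site of $T\cap D$ in $\cG$ independently with probability
$t:=\delta/M$. Then $m_y(p')\le\delta+tM=2\delta$. Let $f(y):=\E_pN_y$. Summing
\eqref{dt} over $x\in T$, and using $Nt(1-t)^N\le1-(1-t)^N$, gives
$$
\tfrac12f(y)\le m_y(p')\Bigl(\frac1t+\frac{\max f}{8\delta}\Bigr).
$$
At a maximizing $y$ this yields $\max f\le8\delta/t$. Hence
$f(y)\le4m_y(p')/t$, and $m_y(p')\le\P_{p'}(N_y\ge1)$.
\end{proof}

\begin{lemma}\label{boost}
Let $p<p'$. There exists $\beta\in(0,1)$ such that the following holds for all
large $M$. Let $X$ be an increasing event depending on finitely many bonds,
with $\P_p(X)\ge M^{-\beta}$, and let $X_a$ be its translate by $a$. For every
set $A$ of $M$ sites,
$$
\P_{p'}\Bigl(\bigcup_{a\in A}X_a\Bigr)\ge1-M^{-\beta}.
$$
\end{lemma}

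\begin{proof}
Talagrand's inequality \cite[Cor.\ 1.2]{Tal} states that, if $Y$ is an
increasing event of finitely many independent bits of density $r\in[p,p']$, and
each bit is pivotal with probability at most $\iota$, then
\begin{equation}\label{tal}
\frac d{dr}\log\frac{\P_r(Y)}{1-\P_r(Y)}\ge c\log\frac1\iota,
\end{equation}
where $c=c(p,p')>0$.

Attach $s:=\lfloor\log M/\log(1/p)\rfloor$ further bits of density $r$ to each
$a\in A$, and call $a$ selected if they all equal $1$. Let $Y$ be the event that
$X_a$ occurs for some selected $a$. Let $N$ be the number of $a\in A$ for which
$X_a$ occurs. Since $p^sM\ge1$, concavity gives
$$
\P_p(Y)=\E_p\bigl[1-(1-p^s)^N\bigr]\ge\frac{\E_pN}{2M}\ge\tfrac12M^{-\beta}.
$$
Each extra bit is pivotal for $Y$ with probability at most $r^{s-1}$, and each
bond $f$ with probability at most
$$
r^s\sum_{a\in A}\P_r(f-a\text{ is pivotal for }X)\le r^s\frac d{dr}\P_r(X).
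$$
The last derivative is at most $2/(p'-p)$ on at least half of $[p,p']$, and there
we may take $\iota=M^{-c}$. By \eqref{tal}, the log-odds of $Y$ increase by at
least $c'\log M$ between $p$ and $p'$, where $c'=c'(p,p')\in(0,1)$. Take
$\beta=c'/3$.
\end{proof}

\begin{lemma}\label{sprinkle}
Let $J$ be an integer with $(1-\delta)^J\le1-p$, and let $A\subseteq Y\subseteq
\Z^d$. Let $\Q$ be the product measure under which up-edges starting in $Y$ are
open with probability $\delta$, and other up-edges with probability $p$. For
finite $D$, any set $T$, and $M>0$,
$$
\Q\bigl(\#(\cC_D(Y)\cap T)<M/J\bigr)\le
\P_p\bigl(\#(\cC_D(A)\cap T)<M\bigr)^{1/J}.
$$
\end{lemma}

\begin{proof}
Take $J$ samples of $\Q$ that are independent on the edges starting in $Y$ and
equal on the others. Their union dominates $\P_p$. After its last visit to $Y$,
a path uses at most one edge starting in $Y$. Hence a site reached from $A$ in
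the union is reached from $Y$ in one of the samples. By Jensen's inequality,
the probability that all $J$ samples give fewer than $M/J$ sites of $T$ is at
least the $J$th power of the left side.
\end{proof}

We refer to the following use of this lemma as {\dof sprinkling}. Give each
up-edge one primary bit of density $p$ and $K$ spare bits of density $\delta$.
Suppose that a set $Y$ has been reached, and that primary bits have been
examined only for edges starting in $Y$. In one {\dof stage}, we choose a finite
set $D$, explore $\cC_D(Y)$, and add it to $Y$. In doing so we use an unused
spare bit for each edge of $D$ starting in $Y$, and the primary bit for the other
edges. Lemma \ref{sprinkle} applies to each stage, conditionally on the past. If
no site belongs to more than $K$ of the sets $D$, then all paths found are open
in a configuration dominated by $\P_{p+K\delta}$. Note that a success probability
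$\rho$ under $\P_p$ becomes at least $1-(1-\rho)^{1/J}\ge\rho/J$ under $\Q$.

\subsection{Reduction to a coordinate subspace}
From now on $k$ and $q$ are as in Proposition \ref{dich}. Let $m:=d-k$,
$Z:=\{0\}^k\times\Z^m$, and $\one:=e_{k+1}+\dots+e_d$. For an integer $r_0$ to be
chosen, set
$$
W:=\{x:|x_1|+\dots+|x_k|\le r_0\},\qquad W_t:=\{x\in W:h(x)=t\}.
$$
The model and the set $W$ are invariant under translations by $Z$, which have
finitely many orbits on $W$, and under permutations of the last $m$ coordinates.
A {\dof jump} is an open path, possibly of length $0$, none of whose interior
sites lies in $W$. Let $\sigma_p(x,y)$ be the probability of a jump from $x$ to
$y$.

\begin{lemma}\label{jump}
There exist $r_0$ and $a_0,b_0>0$ such that
\begin{equation}\label{jb}
\sigma_q(x,y)\le C/\Phi_{a_0,b_0}(x,y),\qquad x,y\in\Z^d.
\end{equation}
With this $r_0$, and $p\le q$, it suffices to prove the bound in {\rm(E$_k$)} for
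$x,y\in W$.
\end{lemma}

\begin{proof}
If $k=0$ we take $r_0=0$; then $W=\Z^d$ and both claims are trivial. Let
$k\ge1$, and let $a_0,2b_0,C$ be the constants in (E$_{k-1}$) at $q$. Choose
$\ell\ge1$ with $C(2\ell+1)^de^{-b_0\ell}\le\frac12$, and put $r_0:=k\ell$. If
$x\notin W$ then $|x_i|>\ell$ for some $i\le k$. By symmetry we may suppose
$x_k>\ell$, in which case $h_k=h_{k-1}$ on $B(x,\ell)$. By the BK inequality,
\eqref{SL} holds for connections in $V=\Z^d\sm W$, with
$\nu(x,z)=\tau_q^{B(x,\ell)}(x,z)$ when $|z-x|=\ell$, and $\nu=0$ otherwise. The
first and last steps of a jump affect only the constant, and \eqref{jb} follows.

Suppose that $\tau_p\le C/\Phi_{a,b}$ on $W^2$. Since probabilities are at most
$1$, such a bound persists when $(a,b)$ is multiplied by a number in $(0,1)$, and
also when $b$ is decreased. We may therefore assume that
$\sigma_p\le C/\Phi_{a,b}$ too. Splitting a path at its first and last visits to
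$W$,
$$
\tau_p(x,y)\le\sigma_p(x,y)+\sum_{z,z'\in W}\sigma_p(x,z)\tau_p(z,z')\sigma_p(z',y)
\le\frac C{\Phi_{a,b/2}(x,y)}.\qedhere
$$
\end{proof}

When $m=0$ the set $W$ is finite, and Proposition \ref{dich} is proved. We assume
henceforth that $m\ge1$.

One may pass from $W$ to $Z$ as follows. Given $y\in W$, translate it so that
$|y|=h(y)=r_0$. A fixed shortest path from $0$ to $y$ is occupied with
probability $p^{r_0}$, and below each site of $W_{r_0+\gamma}$ there is a site of
$Z\cap W_\gamma$, at distance $r_0$. By the Harris inequality, connections from
$y$ to $W_{h(y)+\gamma}$ can thus be turned into connections from $0$ to
$Z\cap W_\gamma$. This costs a constant factor in the probability and in the
number of sites reached, and enlarges the region used by a bounded distance. We
call this {\dof moving to $Z$}.

\subsection{Reaching many sites}
For $y\in W$ and integers $\gamma,w\ge0$, let $N(y;\gamma,w,L)$ be the number of
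sites of $W_{h(y)+\gamma}$ reached from $y$ in
$\{x\in B(y,L):|h(x)-h(y)|\le w\}$. The failure of (U$_k$) enters the argument
only through the next lemma.

\begin{lemma}\label{seeds}
Let $m\ge2$, $p<q$, and $\eta\in(0,1)$. There exists $\eps>0$ such that, for all
large $L$, all $y\in W$, and all $\gamma,w$ with $w\le(\gamma+1)L^\eps$,
$$
\P_p\bigl(N(y;\gamma,w,L)\ge L^\eta\bigr)\le L^{-\eps}.
$$
\end{lemma}

\begin{proof}
Fix $p<p_1<p_2<q$. Let $\beta$ be given by Lemma \ref{boost} for $p_1<p_2$, and
$J$ by Lemma \ref{sprinkle} for $p_2$ and $\delta=(q-p_2)/9$. Set
$$
\eps:=\frac{\eta\beta}{20J},\qquad M:=\lceil L^{\eta/2}\rceil.
$$
Suppose that the claim fails for arbitrarily large $L$. We shall prove (U$_k$) at
$q$, a contradiction. In a counterexample we may assume $\gamma\le w\le L$. After
moving to $Z$, we find that with probability at least $cL^{-\eps}$ the origin
reaches at least $cL^\eta$ sites of $T:=Z\cap W_\gamma$ in
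$$
D:=\{x\in B(2L):|h(x)|\le w+r_0\}.
$$

\smallskip\noindent\emph{Step 1: making the endpoints distant.}
Let $\xi(x):=x_d-x_{d-1}$. For each site reached there is an
$R\in\{0,1,2,4,8,\dots\}$, with $R\le2L$, such that the site is reached in
$D':=D\cap\{|\xi|\le2R\}$ but not in $D\cap\{|\xi|<R\}$. By the pigeonhole
principle, some fixed $R$ serves for at least $M_1:=cL^\eta/\log L$ sites of $T$,
with probability at least $\rho:=cL^{-\eps}/\log L$.

Suppose $R\ge1$. Explore the set $Y$ of sites reached from $0$ in $D$ by paths
stopped on hitting $\{|\xi|=R\}$, and let $A^\pm:=Y\cap\{\xi=\pm R\}$. The $M_1$
sites are reached from $A^+\cup A^-$ in $D'$ along unexamined edges. Hence, in
a second, independent configuration, $A^+\cup A^-$ reaches $M_1$ sites of $T$ in
$D'$ with probability at least $\rho$. By the symmetry exchanging $x_{d-1}$ and
$x_d$, the set $A^+$ alone reaches $M_1/2$ sites with probability at least
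$\rho/2$.

The reflection $\varphi:(x_{d-1},x_d)\mapsto(x_d-R,x_{d-1}+R)$ preserves the
model, the height, and $T$. It fixes each site of $A^+$, and it changes $\xi$ to
$2R-\xi$. Therefore, with probability at least $\rho/4$, in the second
configuration $A^+$ reaches at least $M_1/4$ sites of $T\cap\{\xi\ge R\}$ in
$D'\cup\varphi D'$. By one stage of sprinkling, with $\P_{p_1}$-probability at
least $c\rho$ the origin reaches $cM_1$ such sites in $D'\cup\varphi D'$. This
conclusion is immediate when $R=0$.

Now translate by $e_d$, and require the bond from $0$ to $e_d$ to be occupied.
Rename $\gamma+1$, $R+1$, $w+r_0+1$ as $\gamma$, $R$, $w$, so that
$$
R\ge1,\qquad1\le\gamma\le w\le\min\{2L,\,C\gamma L^\eps\}.
$$
Let $X$ be the event that $0$ reaches at least $4JM$ sites of
$Z\cap W_\gamma\cap\{\xi\ge R\}$ in $B(7L)\cap\{|h|\le w,\ |\xi|\le4R\}$. We have
shown that $\P_{p_1}(X)\ge L^{-2\eps}\ge M^{-\beta}$ for large $L$.

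\smallskip\noindent\emph{Step 2: climbing in a tilted slab.}
Let $g:=h-\gamma\xi/(4R)$ and $v:=e_{d-1}+e_d$, so that $g(v)=2$ and $\xi(v)=0$.
Put
$$
T_j:=\{x\in Z:0\le g(x)<2,\ jR\le\xi(x)<(j+1)R\}.
$$
For finite $A\subseteq T_j$, let $D(A)$ be the set of sites within distance $11L$
of $A$ that satisfy $|g|\le4w$ and $(j-4)R\le\xi<(j+5)R$.

The sites counted by $X$ have $0\le g\le\gamma$. Suppose that $X_a$ occurs for
some $a\in A$. From each site that it counts we can descend by a multiple of $v$
into $T_{j+1}\cup\dots\cup T_{j+4}$. These sites have equal heights, so they lead
to distinct sites. Thus $A$ reaches $4JM$ sites of $T_{j+1}\cup\dots\cup T_{j+4}$
in $D(A)$. If $\#A=M$, then by Lemma \ref{boost} this happens with
$\P_{p_2}$-probability at least $1-M^{-\beta}$.

Using primary bits of density $p_2$, first explore from $0\in T_0$ in $D(\{0\})$.
With probability at least $L^{-2\eps}$ we find a set $A$ of $M$ sites in some
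$T_j$ with $j\ge1$. Next perform a stage of sprinkling in $D(A)$. Except with
conditional probability $M^{-\beta/J}\le L^{-10\eps}$, it yields $M$ sites of
$D(A)$ lying in a single $T_{j'}$ with $j'>j$. Continue from these, for
$n:=\lceil L^{5\eps}\rceil$ stages in all. Since the indices increase strictly,
each site is used in at most $9$ stages. Hence, with $\P_q$-probability at least
$\frac12L^{-2\eps}$,
\begin{equation}\label{trial}
0\to Z\cap\{h\ge\gamma n/4\}\quad\text{in}\quad B(CnL)\cap\{|g|\le4w\}.
\end{equation}

Translate \eqref{trial} by $-5iwv$, for $0\le i\le\gamma n/(100w)$. The slabs are
disjoint, so these are at least $cL^{4\eps}$ independent events. Each starts at a
site below $0$, and ends at height at least $\gamma n/4-\gamma n/10\ge1$.
Consequently, for large $L$,
\begin{equation}\label{sure}
\P_q\bigl(0\to Z\cap W_1\text{ in }B(L^2)\bigr)\ge1-\exp(-L^\eps).
\end{equation}

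\smallskip\noindent\emph{Step 3: steering.}
For $x\in Z$ let $x^\perp:=x-h(x)\one/m$. Let $Y(x)$ be the event that $0$
reaches, in $B(L^2)$, some $u\in Z\cap W_1$ with $\langle u,x^\perp\rangle\le0$.
The $m$ cyclic shifts of the last $m$ coordinates of $x^\perp$ sum to zero. The
event in \eqref{sure} is therefore the union of $m$ symmetric copies of $Y(x)$,
and the Harris inequality gives $\P_q(Y(x))\ge1-\exp(-L^\eps/m)$.

Let $\ell:=L^6$. With probability tending to $1$, the translate of $Y(x)$ by $x$
occurs for every $x\in Z\cap B(4m\ell)$. Starting from $x^{(0)}=0$, we then reach
successive sites $x^{(t)}\in Z\cap W_t$, $t\le3m\ell$, with
$\|(x^{(t)})^\perp\|_2^2\le tL^4=o(\ell^2)$. The site $2\ell\one$ is below the last
of them. Hence the event
$$
F:=\{0\to2\ell\one\text{ in }B(4m\ell)\}
$$
has $\P_q$-probability as close to $1$ as we wish. On $F$, the origin reaches both
$\ell\one$ and $\ell(\one+e_d)$.

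Call $(i,j)\in\Z^2$ black if the translate of $F$ by
$(4m+i)\ell\one+j\ell(\one+e_d)$ occurs. Since $m\ge2$, the colours have a range
of dependence bounded in terms of $d$. By \cite{LSS}, such a field dominates a
product measure of density close to $1$ when its marginals are sufficiently close
to $1$. So with positive probability there is an infinite oriented black path from
$(0,0)$. Join $0$ to $4m\ell\one$ by an occupied shortest path, use the Harris
inequality, and erase loops. This proves (U$_k$) at $q$.
\end{proof}

\subsection{The half-space susceptibility}
A quantity is {\dof negligible} if it is $O(L^{-t})$ for every $t$. Fix
$\alpha>0$. By \eqref{jb}, off an event of negligible probability,
\begin{equation}\label{short}
a_0(h(y)-h(x))+b_0|y-x|\le L^\alpha
\quad\text{for every jump from $x$ to $y$ in }B(L^2).
\end{equation}

\begin{lemma}\label{climb}
Let $m\ge2$, $p<q$, and $\alpha\in(0,1)$. The $\P_p$-probability that $B(L)$
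contains an open path ending at least $L^\alpha$ higher than it starts is
negligible.
\end{lemma}

\begin{proof}
Fix $p'\in(p,q)$, and let $\eps$ be given by Lemma \ref{seeds} for $p'$ and
$\eta=\alpha/3$. Put $\zeta:=\min\{\alpha/2,\eps/(2d)\}$ and
$$
w:=\lceil L^\alpha\rceil,\qquad\gamma:=\lceil L^{\alpha-\zeta}\rceil,\qquad
n:=(m+4)\gamma.
$$
A path as in the statement contains a crossing from bottom to top of some
$D=\{x\in B(L):t\le h(x)\le t+w\}$. We show that the $\P_{p'}$-probability that
$y$ reaches height $h(y)+n$ in $D$ tends to $0$, uniformly in $t$ and $y$. Lemma
\ref{dct}(a) then bounds the probability of a crossing with given endpoints by
$2^{-\lfloor w/n\rfloor}$, which is negligible, and a union bound completes the
proof.

By \eqref{short}, applied with a smaller exponent, we may assume that every jump
in $D$ gains height at most $\gamma$ and has displacement at most $Cw$. A path
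from $y$ to height $h(y)+n$ then visits $W$, and its first and last sites $x,x'$
in $W$ satisfy
$$
|x-y|\le Cw,\qquad h(x)\le h(y)+\gamma,\qquad h(x')\ge h(y)+(m+3)\gamma.
$$
Round the last $m$ coordinates of $x$ up to multiples of $\gamma$, obtaining
$\tilde x\in W$. Then $x$ is below $\tilde x$, and $h(x')\ge h(\tilde x)+2\gamma$.
As $m\ge2$, at least $\gamma$ sites of $W_{h(\tilde x)+\gamma}$ are below $x'$.
Therefore
$$
N(\tilde x;\gamma,2w,3L)\ge\gamma\ge(3L)^\eta.
$$
There are at most $C(w/\gamma)^m\le CL^{\eps/2}$ possibilities for $\tilde x$. By
Lemma \ref{seeds}, the probability in question is $O(L^{-\eps/2})$.
\end{proof}

Let $\Omega_t:=\Z^d\sm\bigcup_{s>t}W_s$. Thus a path in $\Omega_t$ has height at
most $t$ whenever it visits $W$. Define
$$
\chi_p:=\max_{y\in W_0}\sum_{x\in W_0}\tau_p^{\Omega_0}(y,x).
$$
The group $Z\cap W_0$ has finitely many orbits on $W_0$. We may therefore take $y$
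within a bounded distance of $0$. Also, every $f:W_0^2\to[0,\oo)$ that is
invariant under this group satisfies
\begin{equation}\label{mt}
\max_x\sum_yf(y,x)\le C\max_y\sum_xf(y,x).
\end{equation}

\begin{lemma}\label{chi}
We have $\chi_p<\oo$ for all $p<q$.
\end{lemma}

\begin{proof}
If $m=1$ then $W_0$ is finite, so let $m\ge2$. Fix $p'\in(p,q)$. Define
$\chi_p(L)$ like $\chi_p$, allowing only paths of diameter at most $L$. For
$x\in W\cap\Omega_0$, note that $x$ is below $\hat x:=x-h(x)e_d\in W_0$.

We claim that, for every $p<q$ and $\eta\in(0,1)$,
\begin{equation}\label{slow}
\chi_p(L)=O(L^{2\eta}).
\end{equation}
Let $\eps$ be given by Lemma \ref{seeds} for $p'$ and $\eta$, and let
$w:=\lceil L^\alpha\rceil$ with $\alpha:=\min\{\eps,\eta\}/(2d)$. A path from
$W_0$ to $W_0$ that leaves $\{|h|\le w\}$ has a sub-path that gains height $w$.
Such paths make a negligible contribution, by Lemma \ref{climb}. It remains to
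bound $\E_pN_y$, where
$$
N_z:=\#(\cC_D(z)\cap W_0),\qquad D:=\Omega_0\cap B(y,L)\cap\{|h|\le w\}.
$$
Let $z\in D$. When \eqref{short} holds, a path from $z$ in $D$ can first meet $W$
only within distance $Cw$ of $z$. Hence $N_z\le\sum_xN(\hat x;0,w,3L)$, where the
sum is over at most $Cw^d$ fixed sites. By Lemma \ref{seeds},
$\P_{p'}(N_z\ge Cw^dL^\eta)\to0$ uniformly in $z$. Now Lemma \ref{dct}(b) gives
\eqref{slow}.

For $x,y\in W_0$, let $E_L(y,x)$ be the event that some open path in $\Omega_0$
from $y$ to $x$ has diameter in $[L,2L)$. Take $w:=\lceil L^{1/4}\rceil$. Off an
event of negligible $\P_{p'}$-probability, such a path lies in $\{|h|\le w\}$, and
each of its sites is within distance $Cw$ of its most recent visit to $W$. As $z$
ranges over these visits, $\hat z$ thus takes at least $cL/w$ values. Each
$\hat z$ reaches $x$ in $\Omega_0$ by a path of diameter at most $3L$. By Markov's
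inequality, \eqref{mt}, and \eqref{slow},
$$
\P_{p'}(E_L(y,x))\le\frac{Cw}L\,\chi_{p'}(3L)+O(L^{-1})\le L^{-1/2}
$$
for large $L$. With $1+\theta:=\log p/\log p'$, inequality \eqref{amp} gives
$$
\sum_{x\in W_0}\P_p(E_L(y,x))\le L^{-\theta/2}\chi_{p'}(2L)=O(L^{-\theta/4}).
$$
This is summable over powers $L$ of $2$.
\end{proof}

\subsection{A finite-size criterion}

\begin{proof}[Proof of Proposition \ref{dich}]
Fix $p<p_1<p_2<p_3<q$, and let
$$
\kappa:=\inf_{n\ge1}\frac{-\log\tau_{p_3}(0,n\one)}{mn},\qquad
G(i,j):=\max_{y\in W_{-i}}\sum_{x\in W_{-j}}\tau_{p_3}^{\Omega_0}(y,x)
\quad(i,j\ge0).
$$
Then $G$ is non-increasing in $i$, and $G(0,0)=\chi_{p_3}<\oo$.

\smallskip\noindent\emph{Step 1: three estimates.} We show that
\begin{gather}
\tau_{p_3}(x,y)\le Ce^{-\kappa(h(y)-h(x))},\qquad x,y\in W,\label{up}\\
G(i,j)\le C_\lambda e^{\lambda j}\quad\text{for every }\lambda>\kappa,\label{down}\\
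G(n,0)\to0\quad\text{as }n\to\oo.\label{zero}
\end{gather}

If $y\in Z$ has height $n\ge1$, its $m$ cyclic shifts sum to $n\one$. By the Harris
inequality, $\tau_{p_3}(0,y)^m\le\tau_{p_3}(0,n\one)\le e^{-\kappa mn}$. Moving to
$Z$ gives \eqref{up}.

Given $\lambda>\kappa$, choose $n$ and $\ell$ with
$\tau_{p_3}^{B(\ell)}(0,n\one)\ge e^{-\lambda mn}$. From $x\in W_{-j}$, descend to
its projection on $Z$, use translates of this connection as long as the height is
at most $-\ell$, and finish with an occupied path in direction $e_d$. This reaches
a site $x^*\in W_0$ in $\Omega_0$, with probability at least $ce^{-\lambda j}$. For
each $j$ the map $x\mapsto x^*$ has bounded multiplicity, since $x^*-x$ depends only
on $x_1,\dots,x_k$. The Harris inequality gives
$ce^{-\lambda j}G(0,j)\le C\chi_{p_3}$, whence \eqref{down}.

For \eqref{zero}, by dominated convergence it suffices to show that
$\tau_{p_3}^{\Omega_0}(y-ne_d,x)\to0$ for fixed $x,y\in W_0$. If $m\ge2$, then
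$y-ne_d$ is below at least $n$ sites of $W_0$, so the probability is $O(1/n)$ by
\eqref{mt} and Markov's inequality. Let $m=1$. By \eqref{jb}, the sum of
$\sigma_q(u,z)\sigma_q(z,u')$ over $z\in\Z^d$ and $u,u'\in W$ with
$h(u)\le0<h(u')$ is finite. So only finitely many sites lie on jumps from such a
$u$ to such a $u'$, and with positive probability they all lie in some fixed ball.
Requiring the bonds of that ball to be unoccupied, and using the Harris
inequality, we see that with positive probability there is no such jump. By
ergodicity there is almost surely some $t<0$ with no jump from $W\cap\{h\le t\}$
to $W\cap\{h>t\}$. Then $y-ne_d\not\to x$ for all $n\ge-t$.

\smallskip\noindent\emph{Step 2: the criterion.}
Let $1+\theta:=\log p_1/\log p_2$. We choose $a_1>\kappa$ and $b_1>0$ such that
\begin{equation}\label{jb1}
\sigma_p\le C/\Phi_{a_1,b_1}\quad\text{on }W^2.
\end{equation}
If $\kappa=0$ we take $(a_0,b_0)$. If $\kappa>0$, then \eqref{amp} and \eqref{up}
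give $\sigma_p(x,y)\le Ce^{-(1+\theta)\kappa(h(y)-h(x))}$ on $W^2$. We fix
$a_1\in(\kappa,(1+\theta)\kappa)$, and obtain \eqref{jb1} as a weighted geometric
mean of this bound, \eqref{jb}, and $\sigma_p\le1$.

For integers $n,w\ge1$, let $\Sigma:=\bigcup_{-w<t<n}W_t$. For $y\in W_0$ and
$z\in W$, let $\nu_\Sigma(y,z)$ be the $\P_p$-probability of an open path from $y$
to $z$ whose visits to $W$ before $z$ all lie in $\Sigma$. Put
$$
F(t):=\max_{y\in W_0}\sum_{z\in W_t}\nu_\Sigma(y,z).
$$
With constants independent of $n$ and $w$, we have
\begin{align}
F(t)&\le G(n,n-t)\le C_\lambda e^{\lambda(n-t)},&&t<n,\label{Flow}\\
F(t)&\le\min\bigl\{G(n,0),\,Ce^{-a_1(t-n)}\bigr\},&&t\ge n.\label{Fhigh}
\end{align}
For the last bound, split the path at its last visit to $\Sigma$, and use the BK
inequality, \eqref{jb1}, and \eqref{Flow} with some $\lambda\in(\kappa,a_1)$.

We shall find $a\in(0,a_1)$, $n$, and $w$ such that
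\begin{equation}\label{goal}
\sum_{t\le-w}F(t)e^{at}+\sum_{t\ge n}F(t)e^{at}\le\tfrac14.
\end{equation}
This implies (E$_k$), as follows. Let $S:=\Sigma\cap B(y,\ell)$, and define
$\nu_S\le\nu_\Sigma$ in the same way as $\nu_\Sigma$. Since
$\sum_{z\in\Sigma}\nu_\Sigma(y,z)<\oo$ by \eqref{Flow}, for large $\ell$ we have
$\sum_{z\in W\sm S}\nu_S(y,z)e^{ah(z)}\le\frac13$. Also,
$$
\nu_S(y,z)\le\sum_{x\in S}\sigma_p(x,z)\le C_S/\Phi_{a,ab_1/a_1}(y,z).
$$
By dominated convergence, $\sum_{z\in W\sm S}\nu_S(y,z)\Phi_{a,b}(y,z)\le\frac12$
for small $b>0$. Extend this kernel to all $y\in W$ by translation. Splitting paths
at their first visit to $W\sm S$ gives \eqref{SL} with $V=W$, and (E$_k$) follows by
Lemma \ref{jump}.

\smallskip\noindent\emph{Step 3: the case $\kappa=0$.}
For $a\le a_1/2$, the second sum in \eqref{goal} is at most
$$
e^{an}\sum_{i\ge0}\min\{G(n,0),Ce^{-a_1i}\}\,e^{a_1i/2}.
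$$
By \eqref{zero}, choose $n$ so that the series is at most $\frac1{16}$. Then choose
$a$ with $e^{an}\le2$. By \eqref{Flow} with $\lambda=a/2$, the first sum in
\eqref{goal} is at most $\frac18$ for large $w$.

\smallskip\noindent\emph{Step 4: the case $\kappa>0$.}
Fix $\kappa<\lambda<a<a_1$ and take $w=Kn$. If the integer $K$ is large, then by
\eqref{Flow} and \eqref{Fhigh} the terms of \eqref{goal} with $t\le-Kn$ or $t>Kn$
have sum tending to $0$ as $n\to\oo$. Since $a<(1+\theta)\kappa$, it now suffices
to prove that, for large $n$,
\begin{equation}\label{mid}
F(t)\le Cn^de^{-(1+\theta)\kappa t},\qquad n\le t\le Kn.
\end{equation}

Consider first the paths that visit a site $u$ with $|h(u)|>K'n$, where $K'>K$ is
an integer. Split such a path at $u$ and at the visits $x,x'$ to $W$ just before and
after $u$. Then $|u-x|\ge(K'-K)n$ and $h(x')-h(x)\ge-(K+1)n$. By the BK inequality,
\eqref{jb}, and \eqref{Flow}, these paths contribute at most
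$$
\chi_p\sum_{x,u,x'}\nu_\Sigma(y,x)\sigma_p(x,u)\sigma_p(u,x')
\le Ce^{(\lambda+a_0)(K+1)n-b_0(K'-K)n/2}.
$$
We choose $K'$ so that this is at most $Ce^{-(1+\theta)\kappa Kn}$.

The other paths contribute at most $\sup_\ell\E_pN_y$, where now
$$
N_z:=\#(\cC_D(z)\cap W_t),\qquad D:=\Omega_t\cap B(y,\ell)\cap\{|h|\le K'n\}.
$$
For every $z\in D$, splitting at the first visit to $W$ and using \eqref{jb} gives
$$
\E_{p_1}N_z\le\chi_{p_1}\sum_{x\in W\cap D}\sigma_q(z,x)\le Cn^d.
$$
By Markov's inequality, Lemma \ref{dct}(b), and \eqref{amp},
$$
\E_pN_y\le Cn^d\,\P_{p_1}(N_y\ge1)\le Cn^d\rho^{1+\theta},
\qquad\text{where }\rho:=\P_{p_2}(N_y\ge1).
$$

It remains to show that $\rho\le Ce^{-\kappa t}$. After moving to $Z$, with
$\P_{p_2}$-probability at least $c\rho$ the origin reaches $Z\cap W_t$ in a finite
set on which $|h|\le2K'n$. Repeat this connection $s$ times by sprinkling, starting
each stage from a site reached in the previous one. The starting heights increase
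by $t\ge n$, so each site is used at most $4K'+1$ times. Hence, for some $J$
independent of $n,t,\ell,s$, with $\P_{p_3}$-probability at least $(c\rho/J)^s$ the
origin reaches a site of $W_{st}$ at distance $O(s)$. By \eqref{up} this probability
is $O(s^de^{-\kappa st})$. Taking $s$th roots and letting $s\to\oo$ gives
$c\rho/J\le e^{-\kappa t}$. This proves \eqref{mid}, and the proposition.
\end{proof}

\section{Critical values}\label{sec:crit}

The open paths for $k=0$ are called {\dof admissible} in \cite{GH}, where three
critical values are defined. With $\one=(1,\dots,1)$, these are the thresholds for
positive probability of the following events:
\begin{enumerate}
\item[$\pa$:] there is an admissible path from $0$ to $n\one$ for every $n$;
\item[$\pa^H$:] there is an infinite admissible path from $0$ whose other sites have
$h_0>0$;
\item[$\pa^K$:] there is an infinite admissible path from $0$ in $[0,\oo)^d$.
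\end{enumerate}
Theorem 5 of \cite{GH} states that $\pa\le\pa^H=\pa^K$, and Open Question 1 there
asks whether $\pa=\pa^H$ for $d\ge3$. The case $k=0$ of Proposition \ref{dich} gives
the answer, without using that theorem.

\begin{thm}\label{adm}
For $d\ge2$ we have $\pg\le\pa=\pa^H=\pa^K$, and {\rm(E$_0$)} holds for all $p<\pa$.
\end{thm}

\begin{proof}
Let $p_*$ be the threshold for (U$_0$). A path as in (U$_0$) is good, and its
existence implies all three events. So all four critical values are at most $p_*$.
If $p<p_*$ then (E$_0$) holds by Proposition \ref{dich}. The origin then reaches
only finitely many sites with $h_0\ge0$ almost surely, and none of the three events
occurs.
\end{proof}

Open Question 2 of \cite{GH} asks whether $\pg=\pa^H$ for $d\ge3$. We do not settle
it, but the next proof shows that $\pg/\pa^H\to1$ as $d\to\oo$.

\begin{proof}[Proof of Theorem \ref{value}]
\emph{Lower bounds.} Take $k=d$, write $y\preceq x$ if $y$ is below $x$, and write
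$f^-,f^+$ for the start and end of an up-edge $f$. If a good path leads from $0$ to
$y\ne0$, there are open up-edges $f_1,\dots,f_n$ with
$$
f_1^-=0,\qquad f_{t+1}^-\preceq f_t^+\quad(t<n),\qquad y\preceq f_n^+.
$$
Choose them with $n$ minimal and, subject to this, with $\sum_t|f_t^+|$ maximal.
Since no edge can be omitted,
\begin{equation}\label{red}
f_{t+1}^-\not\preceq f_t^-,\qquad f_{t+1}^+\not\preceq f_t^+.
\end{equation}
If there is an infinite good path from $0$, then arbitrarily large values of $n$
occur. Let $\Delta_t:=|f_t^+|-|f_{t+1}^-|$. Since $\sum_t\Delta_t\le n-1$, we have
$\prod_{t<n}z^{\Delta_t-1}\ge1$ for every $z\in(0,1)$.

Given $f_t$, let $\Psi$ be the sum of $z^{\Delta_t}$ over the choices of $f_{t+1}$
allowed by \eqref{red}. Suppose that $f_t$ has direction $i$ and ends at $x$, and
that $f_{t+1}$ has direction $j$. Put $s_l:=z^{|x_l|}$. The $i$th coordinate of
$f_{t+1}^-$ must equal $x_i$. If $j\ne i$, the new edge either moves outwards from
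the value $x_j$, or moves from $0$ to the opposite side; these options have total
weight $1+s_j$, also when $x_j=0$. Each remaining coordinate $l$ contributes
$1+z+\dots+z^{|x_l|}$. Therefore
$$
\Psi=\prod_{l\ne i}\frac{1-zs_l}{1-z}
+\sum_{j\ne i}(1+s_j)\prod_{l\ne i,j}\frac{1-zs_l}{1-z}.
$$
This is affine in each $s_l\in[0,1]$. Its maximum is thus attained when some number
$u$ of the $s_l$ equal $1$ and the rest equal $0$, and its value is then
$$
\Psi_u=(1-z)^{u+1-d}\bigl[d-(d-1)z+u(1+z)\bigr].
$$
For $z=1/(d-1)$,
$$
\Psi_u/\Psi_0=(1-z)^u[1+u(z+z^2)]\le(1-z^3)^u\le1.
$$
The expected number of sequences of length $n$ is therefore
$O((p\Psi_0/z)^n)$. Hence $\pg\ge z/\Psi_0=(d-2)^{d-1}/(d-1)^{d+1}$, which is
asymptotic to $1/(ed^2)$.

For $d=3$ we use maximality as well. Suppose that $f_{t+1}^-$ differs from $x$ in
some coordinate other than $j$. Move $f_{t+1}$ by one unit towards $x$ in the first
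such coordinate, obtaining an up-edge $f_{t+1}'$. It is closed, since otherwise it
could replace $f_{t+1}$. These closed edges are distinct: if $f_t'=f_s'$ with $t<s$,
then $f_s^-\preceq f_{t-1}^+$, contradicting minimality. We may thus replace $\Psi$
by
$$
(1-p)\Psi+p\Bigl(1+\sum_{j\ne i}(1+s_j)\Bigr)
\le\max_u\bigl\{(1-p)\Psi_u+p(3+u)\bigr\}.
$$
For $z=\frac25$ we have $(\Psi_0,\Psi_1,\Psi_2)=(\frac{55}9,6,5)$. At $p=\frac1{15}$
the maximum is less than $6=z/p$, and so $\pg(3)\ge\frac1{15}$.

\smallskip\noindent\emph{Upper bound.} Take $k=0$ and $p=\lambda/d^2$, where
$\lambda>1/e$. By Theorem \ref{adm}, it suffices to show that (E$_0$) fails for large
$d$. Choose $\eps>0$ with $\lambda':=\lambda(1-\eps)^2>1/e$, and write $d=d_1+d_2$
with $d_2=\lfloor\eps d\rfloor$. Let $\rho$ be the probability that $0$ reaches
height $1$ by an admissible path in $\Z^{d_1}$. We claim that $d\rho\to\oo$.

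Fix $n$. A {\dof route} is a sequence $(A_1,i_1,\dots,A_n,i_n)$, in which the sets
$A_t$ and $\{i_t\}$ are pairwise disjoint subsets of $\{1,\dots,d_1\}$, and
$$
\sum_{t\le s}\#A_t\ge s\quad(s<n),\qquad\sum_{t\le n}\#A_t=n-1.
$$
It describes a path from $0$ which, for each $t$ in turn, steps down in the
directions of $A_t$ (in increasing order) and then up in direction $i_t$. This path
first reaches height $1$ at its last step. By the cycle lemma, exactly one of the $n$
cyclic shifts of a sequence of sizes with sum $n-1$ is allowed. By the multinomial
theorem, the number $N$ of open routes satisfies
$$
\E_pN\sim\frac1n\cdot\frac{n^{n-1}}{(n-1)!}\,d_1^{2n-1}p^n
\sim\frac{n^{n-1}(\lambda')^n}{n!\,d_1},\qquad d\to\oo.
$$

Condition on a given route being open. Any other route has an up-edge that is not on
the given one. Cut it into pieces at the up-edges that they share, for which there
are boundedly many choices. A piece ending at a shared edge has known endpoints.
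Since all its directions are distinct, there are boundedly many choices for it, and
it contributes a factor $O(p)$ if it contains an up-edge. The final piece, if not
empty, goes from height at most $0$ to height $1$. It has some number $u\ge1$ of
steps up and at most $u-1$ steps down, and contributes $O(d^{2u-1}p^u)=O(1/d)$. Hence
$\E_pN^2=(1+O(1/d))\,\E_pN$. By the second moment inequality,
$$
\liminf_{d\to\oo}d_1\rho\ge\frac{n^{n-1}(\lambda')^n}{n!}.
$$
The right side tends to $\oo$ with $n$, because $e\lambda'>1$. This proves the claim.

Now explore the layers $\Z^{d_1}\times\{-u\}$, for $u\in\{0,1,\dots\}^{d_2}$, in
order of $|u|$. The first layer is entered at the origin. For each layer that has
been entered, choose one entry site, of height $0$. With probability $\rho$,
independently of the past, this site reaches height $1$ within the layer. In that
case each of the $d_2$ succeeding layers is entered at height $0$, by a step down.
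The successful layers form the cluster of oriented site percolation in $d_2$
dimensions with density $\rho$.

For large $d$ this cluster is infinite with positive probability, by the second
moment argument of Kesten (see \cite{CD}). Indeed, it suffices that $\rho$ exceed the
probability that two independent oriented random walks from $0$ meet again. That
probability is at most $\sum_{t\ge1}\alpha_t$, where $\alpha_t$ is the largest atom of
the law of the walk at time $t$. The sequence $\alpha_t$ is non-increasing, it equals
$t!/d_2^t$ for $t\le d_2$, and $\alpha_{jd_2}\le e\sqrt{jd_2}\,(2\pi j)^{-d_2/2}$ by
Stirling's formula. Its sum is therefore $O(1/d)$, which is less than $\rho$ for
large $d$.

Thus, with positive probability, the origin reaches infinitely many sites of height
$0$, and (E$_0$) fails. Hence $\pg\le\pa\le\lambda/d^2$ for all large $d$.
\end{proof}

\end{document}
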